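\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\GA}{\mathbb{G}_A}
\newcommand{\GB}{\mathbb{G}_B}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bdy}{\partial}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}
\title{Hyperbolic adequate and loop-adequate links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which links are hyperbolic in a class that contains all adequate links, as well as the semi-adequate links treated by Futer, Kalfagianni and Purcell. A connected, prime diagram in this class, other than a closed $2$--braid, fails to be hyperbolic exactly when two components are parallel, or when moves that preserve the crossing number turn it into the standard diagram of a satellite. In particular, every prime adequate satellite knot is a blackboard satellite of an adequate knot.
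\end{abstract}
\maketitle

\section{Introduction}

A link diagram seldom shows whether the link is hyperbolic. The classical exception is due to Menasco \cite{Men}: a connected, prime, alternating diagram with at least two twist regions depicts a hyperbolic link. Futer, Kalfagianni and Purcell \cite{FKP} reached the same conclusion for $A$--adequate diagrams, provided that each $2$--edge loop of the state graph $\GA$ comes from a single twist region. They also conjectured that a semi-adequate diagram of a satellite link must display its companion torus. Earlier, Ozawa \cite{Oz} had asked how to recognize satellites from such diagrams.

In this paper we replace their hypothesis by a much weaker one, which every adequate diagram satisfies. Non-hyperbolic links now occur, and we identify all of them.

Recall from \cite{LT} that a diagram is \emph{$A$--adequate} if $\GA$ has no $1$--edge loop, and \emph{adequate} if neither $\GA$ nor $\GB$ has one. We call an $A$--adequate diagram \emph{loop-adequate} if no crossing that lies on a $2$--edge loop of $\GA$ gives a $1$--edge loop of $\GB$. Adequate diagrams are loop-adequate. So are the diagrams of \cite{FKP}, because there each crossing of a $2$--edge loop abuts a bigon that is a circle of the all--$B$ state.

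\begin{define}
A tangle in a rectangle, with $n$ ends on each of two opposite sides, is \emph{transparent} if its all--$A$ and all--$B$ states each consist of $n$ arcs from one side to the other, and possibly some circles.

A \emph{planar satellite diagram} is obtained from a diagram $E$ by replacing one component $J$ with $n\geq 2$ parallel copies in the plane, and inserting transparent $n$--string tangles into the resulting band. The boundary of a regular neighborhood of the band is the \emph{companion torus}. The satellite diagram is \emph{nontrivial} if $J$ meets a crossing and $E$ is not the $2$--crossing diagram of the Hopf link.

Suppose that inside some disk a diagram is the union of two tangles, one lying entirely over the other. A \emph{slide} is a planar isotopy of the upper tangle, rel boundary, whose result has the same number of crossings.
\end{define}

Two components of a link are \emph{parallel} if they cobound an annulus whose interior misses the link.

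\begin{theorem}\label{thm:main}
Let $D$ be a connected, prime, loop-adequate diagram of a link $K$, with at least two twist regions. Then $K$ fails to be hyperbolic if and only if at least one of the following holds.
\begin{enumerate}
\item A sequence of slides turns $D$ into a planar satellite diagram whose companion torus is essential.
\item Two components of $K$ are parallel.
\end{enumerate}
If $D$ is adequate, then \textup{(1)} holds if and only if a sequence of slides turns $D$ into a nontrivial planar satellite diagram.
\end{theorem}

For adequate knots the criterion is purely diagrammatic.

\begin{corollary}\label{cor:knots}
A prime adequate knot diagram with at least two twist regions depicts a hyperbolic knot if and only if no sequence of slides turns it into a nontrivial planar satellite diagram.
\end{corollary}

The proof also gives a test that involves no moves.

\begin{corollary}\label{cor:test}
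Let $D$ be as in Theorem \ref{thm:main}, and suppose that $D$ is not the union of two transparent tangles that each contain a crossing. Then $K$ is hyperbolic or has two parallel components.
\end{corollary}

Loop-adequacy cannot be dropped: the $(-2,3,3)$ pretzel diagram is prime and semi-adequate, but depicts a torus knot \cite{FKP}. We do not treat arbitrary semi-adequate diagrams, and we do not translate alternative (2) into a condition on the diagram. For the diagrams of \cite{FKP}, the theorem of that paper says that neither alternative occurs.

Menasco's theorem has also been extended to alternating diagrams on surfaces \cite{Ad,HP}, and there is an analogue for highly twisted diagrams \cite{LMP}. Riley and Taylor \cite{RT} recently used Menasco's method to prove hyperbolicity for a family of adequate diagrams whose non-alternating faces form well separated rings.

\subsection{Adequate satellite knots}
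Alternative (1) does occur. The horizontal sum of a vertical twist of three crossings and its mirror image is transparent from top to bottom. Inserting it into the planar $2$--cable of the standard trefoil diagram gives an adequate satellite knot. For prime adequate knots, Theorem \ref{thm:main} confirms the satellite conjecture of \cite{FKP} up to slides. It has the following consequence, where $c$ denotes crossing number.

\begin{corollary}\label{cor:sat}
Every prime adequate satellite knot $K$ has an adequate planar satellite diagram, built from an adequate diagram of a companion $J$. If the band has $n$ strands and the inserted tangles have $p$ crossings in total, then $c(K)=n^2c(J)+p>4c(J)$.
\end{corollary}

\subsection{Organization}
Section \ref{sec:back} collects the tools that we need. In Section \ref{sec:count}, we show that an inequality counting how the curves of a surface cross the state circles must be an equality. In Section \ref{sec:sheets}, we use this and some slides to tile an essential torus by quadrilaterals. Section \ref{sec:tori} reads the satellite structure from the tiling. Section \ref{sec:seifert} excludes Seifert fibered complements and completes the proofs.

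\section{Background and tools}\label{sec:back}

\subsection{Definitions}
Let $D\subset S^2$ be a connected $A$--adequate diagram of $K$. It is \emph{prime} if each circle meeting it in two points has a side without crossings. A prime diagram with at least two crossings has no nugatory crossing. The hypothesis on twist regions serves only to exclude the standard diagrams of $(2,q)$ torus links.

The circles of the all--$A$ state are the \emph{$A$--circles}, and their complementary components are the \emph{$A$--regions}. The graph dual to these circles is a tree. Each crossing gives a \emph{segment} joining two $A$--circles; the circles and segments are the vertices and edges of $\GA$. Each edge of $D$ lies on one $A$--circle, and each face of $D$ lies in one $A$--region. We use the same terms for $B$. A crossing is \emph{adequate} if it does not give a $1$--edge loop of $\GB$.

At a crossing, the two corners merged by the $A$--resolution are \emph{$A$--corners}, and the other two are \emph{$B$--corners}. The two edges at a $B$--corner lie on the same $A$--circle. The two edges at an $A$--corner lie on the two $A$--circles joined by the segment, and the segment lies in the $A$--region of that corner. Orient $S^2$ so that, around any face, the under-edge precedes the over-edge at $A$--corners and follows it at $B$--corners.

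For an $A$--region $X$, collapse each complementary disk of $X$ to a vertex. The segments in $X$ form a connected plane graph $G_X$, whose faces are the faces of $D$ in $X$. If the boundary of a face visits a vertex $C$ more than once, draw loops at $C$ in that face, cutting off the stretches between consecutive visits. Let $\NN$ be the set of all these loops, also regarded as disjoint arcs with ends on $D$. They are a version of the non-prime arcs of \cite{Guts}. If a cut vertex of $G_X$ separates two other vertices, then so does a loop of $\NN$ at that cut vertex.

We use the following known results.
\begin{enumerate}[(K1)]
\item The link $K$ is non-split. The state surface $S_A$, with its disks all above or all below $S^2$, is $\pi_1$--essential \cite{Oz}.
\item If the complement of $S_A$ is an $I$--bundle, then $S_A$ is a fiber surface and $\GA$ becomes a tree when duplicate edges are removed \cite[Theorem 5.11]{Guts}.
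\item An adequate diagram has the least number of crossings among all diagrams of its link \cite{Thi}.
\item A non-split link is hyperbolic unless its exterior is Seifert fibered or contains an essential torus \cite{Thu}. In the Seifert fibered case, it is a connected sum of Hopf links or a union of fibers of a Seifert fibration of $S^3$ \cite{BM}.
\end{enumerate}

\subsection{Normal position}
Let $F$ be an essential torus in $S^3\setminus K$, or a \emph{decomposing sphere}, that is, a twice-punctured sphere exhibiting $K$ as a nontrivial connected sum. We use Menasco's setting \cite{Men}. Each crossing lies in a small ball, or \emph{bubble}, in which a vertical \emph{crossing arc} joins the two strands. The surface meets each bubble in a stack of \emph{saddles}, one for each intersection with the crossing arc. The rest of $F$ lies in the balls above and below, and is bounded by \emph{upper} and \emph{lower curves}, which we draw in $S^2$.

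A curve alternates between \emph{arcs}, which run across faces, and \emph{passages}, which cross edges of $D$. A saddle gives two upper passages across the under-edges at its crossing, and two lower passages across the over-edges. The higher a saddle is in its stack, the closer its upper passages are to the crossing, and the farther its lower passages are. A puncture is a passage of both an upper and a lower curve.

Each arc lies on one upper and one lower curve. An end of an arc at a saddle is an \emph{$A$--end} or a \emph{$B$--end}, according to its corner, so we may speak of $AA$, $AB$ and $BB$ arcs. A passage at a saddle runs between an $A$--end and a $B$--end. Its \emph{near side} is the side of the curve facing the crossing, and the other side is its \emph{far side}. Our orientation convention gives the following rule.
\begin{enumerate}[(P)]
\item[(P)] Along a curve, the near side changes exactly at the $AA$ and $BB$ arcs. The two curves through an arc cross each other along it exactly when it is $AA$ or $BB$. Otherwise, an upper and a lower curve cross only at a bubble where the upper curve has the higher saddle.
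\end{enumerate}
Turning the diagram over exchanges upper and lower and preserves $A$ and $B$. We will often state results for upper curves only.

Call $F$ \emph{reduced} if no isotopy lowers the number of saddles at one crossing without raising it at another. For a sphere, we ask instead that it have the fewest saddles among all decomposing spheres.

\begin{lemma}\label{lem:normal}
Let $F$ be reduced, and if it is a torus, assume that $K$ is prime. After an isotopy fixing the saddles, $F$ is \emph{normal}, meaning that:
\begin{enumerate}[\upshape(N1)]
\item each curve bounds a disk of $F$ in its ball;
\item no curve meets a bubble twice;
\item no curve crosses an arc of $\NN$ twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimize $|F\cap\NN|$, and then the number of curves. Incompressibility and irreducibility give (N1).

Property (N2) follows as in \cite{Men}. If a curve passes twice on one side of a bubble, an isotopy removes two saddles. If it passes on both sides, some loop of $F$ through a saddle bounds a disk whose interior misses $F$ and meets $K$ once. For an essential torus this makes $K$ composite. For a sphere, surgery along the disk gives a decomposing sphere with fewer saddles.

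If (N3) fails for $\nu\in\NN$, then two consecutive points of $F\cap\nu$ lie on one curve. Pushing the disk of that curve across the subarc of $\nu$ between them lowers $|F\cap\NN|$.
\end{proof}

\section{Turns and heights}\label{sec:count}

In this section $F$ is normal. An arc is an \emph{$A$--turn} of a curve if the passages of that curve at its two ends cross the same $A$--circle. If an $AA$ arc is an $A$--turn of one of its curves, we call it an \emph{$A$--notch} of the other. In the next two lemmas, an end at a puncture counts as a $B$--end.

\begin{lemma}\label{lem:count}
\begin{enumerate}[\upshape(a)]
\item Each curve crosses each $A$--circle twice or not at all.
\item A $BB$ arc is an $A$--turn of both its curves, an $AB$ arc of exactly one, and an $AA$ arc of at most one.
\item Each curve has exactly two more $A$--turns than $A$--notches.
\end{enumerate}
\end{lemma}

\begin{proof}
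The upper and lower passages at a $B$--end cross the same $A$--circle, and those at an $A$--end cross different ones. So an $AB$ arc is a turn at most once.

Suppose an $AA$ arc, with ends at crossings $a,a'$, is a turn at the circle $C$. Its other curve crosses circles $C',C''$, joined to $C$ by $a,a'$. Around the face, $C$ precedes both $a$ and $a'$, or follows both. Hence the loop $\nu\in\NN$ at $C$ that cuts off $a$ separates $C'$ from $C''$. In particular $C'\neq C''$.

Let $F$ have $s$ saddles, $k\in\{0,2\}$ punctures and $N$ curves. Then $k=\chi(F)=N-s$, so there are $2s+2k=2N$ $B$--ends. Summing over the arcs gives
\begin{equation}\label{eq:count}
\sum_{\text{curves}}(\#\text{turns}-\#\text{notches})\leq 2N .
\end{equation}

We show that each curve contributes at least $2$. A curve is a closed walk in the tree of regions. So we can pair its passages by disjoint chords of its disk, with paired passages crossing the same circle in opposite directions. Each resulting polygon gives a \emph{circuit}: a closed path running through vertices and faces of some $G_X$. If $r$ denotes the number of arcs in a circuit, the sum of $2-r$ over the circuits is $2$.

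We claim that on each circuit, the turns exceed the notches by at least $2-r$. Use induction on $r$. If $r=1$, the arc is a turn. If a vertex is repeated, split the circuit there; the inequality for the two pieces gives a strict inequality. If the vertices are distinct, $r\geq2$, and there is no notch, the claim is clear, with equality only for $r=2$.

In the remaining case take a notch, with $a,a',C,\nu$ as above. By (N3) the circuit crosses $\nu$ only once, so it passes through $C$. Replace the notch by two \emph{virtual arcs} along the edges $a$ and $a'$, and split at $C$. This gives two circuits on opposite sides of $\nu$, each with at least two arcs, with $r+1$ arcs in total and one notch fewer. The claim follows.

Thus equality holds in \eqref{eq:count}, which proves (b) and (c). Moreover no circuit repeats a vertex. So the tree dual to the chords immerses, and hence embeds, in the tree of regions. This proves (a).
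\end{proof}

The proof shows that each circuit with $r\geq2$ splits into \emph{$2$--circuits}, with two real or virtual arcs each. The two vertices of a $2$--circuit lie in one block of $G_X$, since otherwise both arcs would cross some loop of $\NN$. Different $2$--circuits of a circuit lie in different blocks, and together they form a tree on its vertices.

The next lemma holds for all prime $A$--adequate diagrams. The ``long arcs'' in its proof correspond to the fused units of Lackenby \cite{Lac}; compare \cite[Section 4]{FKP}.

\begin{lemma}\label{lem:loops}
If $D$ has no nugatory crossing, then every crossing that carries a saddle lies on a $2$--edge loop of $\GA$.
\end{lemma}

\begin{proof}
Consider an $AA$ arc that is not a turn of either curve. Its two crossings and its two $2$--circuits form a closed chain, so they lie in one block $\Gamma$. The arc lies in a face $\Phi$ of $\Gamma$, and joins two edges of the cycle $\bdy\Phi$. Its upper $2$--circuit passes through the initial vertices of these edges, and its lower one through their final vertices. Call the arc \emph{long} if the two edges are not consecutive on $\bdy\Phi$.

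For a long arc, the two $2$--circuits have disjoint vertices and cross in $\Phi$. Neither has its second arc in $\Phi$: a second $AA$ arc there would violate (N2), and an $AB$ or virtual arc would require an edge of $\bdy\Phi$ between the two vertices. Since the circuits must cross again, their second arcs lie in a common face $\Phi'$, on whose boundary the four vertices alternate. So these arcs are also long, and all four vertices lie on both $\Phi$ and $\Phi'$.

Suppose an arc with an $A$--end at the crossing $a$ is not long. Then on one of its curves, it or one of its virtual halves lies in a $2$--circuit whose vertices are the endpoints of $a$. The second arc of this circuit is not long either, so it has an $A$--end at a crossing joining the same two vertices. By (N2) that crossing is not $a$. So $a$ lies on a $2$--edge loop.

If the lemma fails, there is therefore a saddle, at a crossing $a$ on no $2$--edge loop, with long arcs at both $A$--ends. Let $C$ be an endpoint of $a$ in its block $\Gamma$. The upper and lower curves crossing $C$ at this saddle do so along $2$--circuits made of long arcs. So each crosses $C$ a second time at a crossing of $\Gamma$. The arc leaving the saddle on the other side of $C$ is a turn of at least one of these curves. Hence it is a $BB$ arc and a turn of both. It leads to a saddle at another edge of $\Gamma$, again with two long arcs, and with the same two pairs $\{\Phi,\Phi'\}$.

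Continuing, we obtain a closed walk in $\Gamma$ without backtracking, all of whose vertices lie on all the faces in these two pairs. The walk contains $a$, so it has at least three vertices. Since $K_{3,3}$ is not planar, there are only two such faces. Every edge of the walk borders both, so $\Gamma$ is a cycle. Now every edge of $\bdy\Phi$ is an end of a long arc in $\Phi$. This is impossible for disjoint arcs, as an outermost one shows.
\end{proof}

\begin{lemma}\label{lem:B}
Suppose that all saddles lie at adequate crossings. Then Lemma \ref{lem:count} holds with $A$ and $B$ exchanged, where an end at a puncture now counts as an $A$--end. For a torus, so does the description of the $2$--circuits.
\end{lemma}

\begin{proof}
The argument used adequacy only at crossings with saddles. After the exchange, (N3) is needed only for notches, which are $BB$ arcs, and for $2$--circuits made of two $BB$ arcs; other $2$--circuits have adjacent vertices. A $BB$ arc is an $A$--turn, so by Lemma \ref{lem:count}(a) it is the only arc of its curve in its face. This serves in place of (N3).
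\end{proof}

\begin{lemma}\label{lem:prime}
If $D$ is as in Theorem \ref{thm:main}, then $K$ is prime.
\end{lemma}

\begin{proof}
Otherwise take a normal decomposing sphere. By Lemma \ref{lem:loops} its saddles lie at adequate crossings, so Lemma \ref{lem:B} applies. Consider the two arcs at a puncture. If both lead to $A$--corners, both are $B$--turns of the upper curve. If not, one is an $A$--turn of both curves and the other is an $A$--turn of at least one. So some curve has two consecutive turns of the same kind, and therefore only two passages.

Since $D$ is prime, this curve encloses a piece of a single edge. Choose such a curve innermost. If both passages are punctures, the sphere is trivial. Otherwise, moving the puncture along $K$ through the adjacent crossing removes a saddle. Both are contradictions.
\end{proof}

From now on $K$ is prime, and $F=T$ is a normal torus whose saddles lie at adequate crossings. A sequence $C_0,\dots,C_d$ of $A$--circles is a \emph{chain} if consecutive circles are joined by a segment and each $C_i$ separates $C_{i-1}$ from $C_{i+1}$.

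\begin{lemma}\label{lem:height}
Each curve has an integer-valued function $f$ on the $A$--regions that it visits. It changes by $\pm1$ at each passage, and its local extrema along the curve are exactly the $A$--turns and $A$--notches. Moreover:
\begin{enumerate}[\upshape(i)]
\item a notch is not a global extremum;
\item the functions of two curves agree on their common regions, up to sign and an additive constant;
\item a curve that crosses both ends of a chain crosses the whole chain, and $f$ is monotone along the chain.
\end{enumerate}
There is a function $g$ with the same properties for $B$.
\end{lemma}

\begin{proof}
Color the vertices of each circuit with two colors, so that each $2$--circuit uses both. A notch joins two vertices of one color, and its vertex $C$ has the other color. Every other arc that is not a turn joins different colors. Orient the tree of regions visited so that, at each region, one color points in and the other points out. Let $f$ increase by $1$ along each oriented edge. This gives the first statement and (i).

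Two vertices have the same color exactly when the path between them in the block tree of $G_X$ contains an even number of blocks. This condition does not depend on the curve, which gives (ii). It fails for adjacent vertices, which gives (iii).
\end{proof}

\section{Sheets and slides}\label{sec:sheets}

\subsection{The shapes of curves}
The \emph{position} $(f,g)$ traces each curve out as a closed path in a square lattice, with steps $(\pm1,\pm1)$. The position of a passage is the midpoint of its step. When comparing two curves, we use Lemma \ref{lem:height}(ii) to make their positions agree.

If a passage runs from its $A$--end to its $B$--end with step $(\epsilon,\delta)$, its \emph{normal} is $(-\epsilon,\delta)$. The normal is perpendicular to the step, and in each coordinate it points toward the segment of the crossing.

By Lemmas \ref{lem:count} and \ref{lem:B}, each arc of a curve has one of the following kinds.
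\begin{itemize}
\item A \emph{hairpin} is an $AB$ arc that is both an $A$--turn and a $B$--turn. On its other curve it is neither, and is called \emph{straight}.
\item A \emph{tip} is an $AA$ or $BB$ arc that is both an $A$--turn and a $B$--turn. On its other curve it is a \emph{notch}.
\item Any other arc is a \emph{bend} of both its curves, and is a turn of exactly one kind on each. A bend is \emph{plain} if it is $AA$ or $BB$, and \emph{diagonal} if it is $AB$.
\end{itemize}
The lattice path goes straight at a straight arc, makes a right angle at a bend, and reverses at a hairpin, tip or notch. A curve has equally many $AA$ and $BB$ arcs, so Lemma \ref{lem:count}(c) becomes
\begin{equation}\label{eq:shape}
\begin{split}
\#\{\text{plain $AA$ bends}\}&+\#\{\text{diagonal $A$--turns}\}\\
&+\#\{\text{hairpins}\}+2\,\#\{\text{$AA$ tips}\}=2 .
\end{split}
\end{equation}
The same holds with $A$ and $B$ exchanged. Adding the two equations, a curve has $4$, $2$ or $0$ bends, and correspondingly $0$, $1$ or $2$ arcs that are hairpins or tips. It cannot have both a hairpin and a tip.

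We name four types of curve by their non-straight arcs. A \emph{flat} curve has two hairpins. A \emph{ladder} has two tips. A \emph{rectangle} has four bends. A \emph{hook} has a tip, a plain bend, a notch and a plain bend, in this order; its path runs out and back along an L.

\begin{lemma}\label{lem:shapes}
Every curve with a hairpin is flat. If there are no ladders, every curve is flat, a rectangle or a hook.
\end{lemma}

\begin{proof}
Let $\alpha$ be a tip of $\lambda$ and a notch of $\mu$, say of type $AA$. By the coloring in Lemma \ref{lem:height}, we may assume that $\lambda$ leaves $\alpha$ in the direction $(1,1)$ and $\mu$ leaves it in the direction $(-1,1)$. By (P) the two curves cross along $\alpha$, so they cross again. As $\alpha$ is a $B$--turn of both, neither returns to its face. So they visit a second common face.

Call a notch \emph{exposed} if the line through its position, perpendicular to the adjacent steps, meets the path of its curve in no other point. If $\lambda$ has two tips, its path lies on this line. By Lemma \ref{lem:height}(i), it reaches the position of $\alpha$ only once. The second common face then shows that $\alpha$ is not exposed. So there are at most as many exposed notches as curves with exactly one tip.

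The path of a curve with two bends consists of two closed paths on perpendicular lines. One of these has no tip or hairpin, and its point farthest from the bends is an exposed notch. Every curve with exactly one tip has two bends. It follows that no other curve has an exposed notch. So no curve has a hairpin and two bends. Also, a curve without bends has no notch, since any notch would be exposed. This proves the first statement, and shows that curves with two tips are ladders.

Suppose there are no ladders. Tips and notches are equal in number, so each curve with a tip has exactly one notch, and the other curves have none. Thus $\lambda$ and $\mu$ above are both L--shaped. For them to meet again, the second arm of $\lambda$ must point in the direction $(-1,1)$. So the bends of $\lambda$ are $A$--turns, and by \eqref{eq:shape} they are plain.
\end{proof}

\subsection{Sheets}
On a flat curve, two passages with the same position cross the same $A$--circle and the same $B$--circle, with opposite normals. Call their saddles \emph{row neighbors} if the curve is upper, and \emph{column neighbors} if it is lower. A \emph{sheet} is a maximal set of saddles connected by these relations, together with the flat disks between them. The under-edges along a row lie on a chain of $A$--circles and on a chain of $B$--circles. In particular, rows do not close up. The same holds for columns.

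Suppose a saddle has a row neighbor and a column neighbor. The arc between the two passages is a hairpin of one flat curve and is straight on the other. The matching arc on the other half of the second curve is also straight, so it too is a hairpin of a flat curve. Thus the three saddles belong to a square of neighbors. It follows that each sheet is a rectangular array.

With suitable numbering, the crossing in place $(i,j)$ joins members $i+j$ and $i+j+1$ of a chain of $A$--circles. It also joins members $i-j$ and $i-j+1$ of a chain of $B$--circles. So the crossings of a sheet are distinct. Its bubbles and the far sides of its flat curves form an immersed disk in $S^2$ with embedded boundary, which is therefore embedded. In this disk, $D$ consists of a tangle $O$ running along the columns, over a tangle $U$ running along the rows. Between consecutive columns $U$ is transparent, and between consecutive rows $O$ is transparent.

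The under-edges of an \emph{underpass}, meaning a maximal stretch of $K$ through consecutive undercrossings, also lie on two chains. So Lemma \ref{lem:height}(iii) gives the following.
\begin{enumerate}
\item[(Q)] Let $e,e'$ be passages of one upper curve across edges of the same row or underpass, with $d$ crossings between them. Then the position of $e'$ differs from that of $e$ by $\pm d$ times the normal of $e$. The sign is $+$ if the crossing of $e$ lies between them.
\end{enumerate}

\subsection{Minimal pairs}
Fix an initial diagram. A pair $(D,T)$ is \emph{admissible} if $D$ is an $A$--adequate diagram obtained from it by slides, and $T$ is an essential torus whose saddles lie at adequate crossings. If the initial diagram is adequate, we also require $D$ to be adequate.

Suppose an edge of $D$ is an under-edge at both ends. Two saddles at its ends are \emph{linked} if the path between them, along the crossing arcs and just above the edge, is homotopic rel endpoints into $T$ in $S^3\setminus K$. This generates an equivalence relation, whose classes we call \emph{under-classes}. Define \emph{over-classes} in the same way.

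An admissible pair is \emph{minimal} if it has the fewest saddles and, subject to this, the fewest classes. By Lemma \ref{lem:normal} we may take its torus to be normal.

We will use slides of the following kind. Let $G$ be a sheet with $n$ rows and $m$ columns. Slide $O$ along $U$ until all $mn$ crossings lie at the place on $U$ where column $j$ was. Each of these crossings joins the same state circles as before. The strands of each transparent tangle that was passed lie on distinct state circles, both before and after. So no $1$--edge loop of $\GA$ or $\GB$ is created.

Without moving $T$, we may draw each new crossing arc as the part of the old one above $G$, followed by a path alongside $G$, followed by the part below $G$ of an old arc in column $j$. If $l_j$ saddles lie below $G$ in column $j$, the number of saddles changes by $ml_j-\sum_k l_k$. For a minimal pair, all the $l_j$ therefore have a common value $l(G)$. Likewise, all rows have the same number of saddles above $G$.

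\begin{lemma}\label{lem:ladder}
A minimal pair has no ladders.
\end{lemma}

\begin{proof}
Let $\lambda$ be an upper ladder. Its two halves run along end columns of sheets $G$ and $G'$, each with $n$ rows. By (Q), $\lambda$ meets no other bubble of these sheets. By (P), their disks lie on opposite sides of $\lambda$. Both sides of $\lambda$ are transparent tangles.

Let $G$ have $m$ columns. Slide its upper tangle off $G$ and across the whole side of $\lambda$ that contains $G'$. As before, this creates no $1$--edge loop. A new crossing arc descends until it is just above $G$, and then runs alongside $G$ and the disk of $\lambda$. It arrives on the far side of the passages of $G'$. So on its way to the understrand it meets only the saddles below $G'$.

The number of saddles changes by $m\,(l(G')-l(G)-n)$. Minimality gives $l(G')\geq l(G)+n$. By symmetry $l(G)\geq l(G')+n$, a contradiction.
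\end{proof}

A curve that crosses an edge twice has two passages with the same position and opposite normals. Rectangles and hooks have no such passages, so in a minimal pair such a curve is flat. If it is an upper curve, then the upper curves of the lower saddles at either end of the edge are nested inside it. They too cross the edge twice.

\begin{lemma}\label{lem:grid}
In a minimal pair, neighboring crossings of a sheet are joined by edges of $D$. That is, every sheet is a grid of crossings.
\end{lemma}

\begin{proof}
We first show that two saddles are linked along an under-edge exactly when their passages across it lie on the same curve. One direction is clear. For the other, place the disks of $S_A$ in the upper ball. Then $T\cap S_A$ has one arc through a band for each saddle, and one arc in a disk for each pair of passages of an upper curve across an $A$--circle. By (N2) its components are closed walks in $\GA$ without backtracking, so they are essential. Since $T$ is reduced, no annulus of $T\setminus S_A$ is parallel into $S_A$. Hence, in the universal cover, a lift of $T$ meets a lift of $S_A$ in at most one line. That line meets each lifted disk in at most one arc. So linked saddles are joined by an arc in one upper disk of $T$.

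Now let $G$ be a sheet. By the nesting noted above, an under-class that contains a saddle of $G$ lies in one row of $G$. An under-class that contains a saddle above $G$ lies above one row. Choose a row $i$ with the fewest under-classes above it, and a column $j$ with the fewest over-classes below it. Slide $O$ to column $j$ and $U$ to row $i$. This makes $G$ a grid, with the same total number of saddles. Above each row is a copy of what lay above row $i$, and below each column is a copy of what lay below column $j$.

The number of under-classes above $G$ has not grown. Each row of $G$ is now a single class. Every other saddle is an old one, or a copy of one below column $j$, and those that came from one old class still lie in one class. So the number of under-classes has not grown, and it has dropped unless all row neighbors were already joined by edges. The same holds for over-classes and columns. Minimality gives the result.
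\end{proof}

\section{Tiled tori}\label{sec:tori}

In this section $(D,T)$ is a minimal pair. We assume that $K$ is prime, that its exterior is not Seifert fibered, and that no two components are parallel. We will show that $D$ is a planar satellite diagram with companion torus $T$.

\subsection{The tiling}
Call the bends, tips and notches \emph{joints}. Each sheet and each non-flat curve has four joints. Around a joint lie a sheet, an upper disk, a sheet and a lower disk. So the sheets and non-flat disks tile $T$ by quadrilaterals, four at each vertex. The sides of the tiles form two families of parallel closed \emph{lines}, with a \emph{strip} of tiles between consecutive lines of a family. An \emph{upper strip} consists alternately of upper disks and sheets, and the rows of its sheets run along it. Upper and lower strips alternate.

A side of a rectangle runs from an $A$--turn to a $B$--turn. It is \emph{standard} if it has a $B$--end at the $A$--turn, and hence an $A$--end at the $B$--turn. Otherwise it is \emph{reversed}. Normals point into the lattice rectangle on standard sides, and out of it on reversed sides.

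Both joints of a reversed side are diagonal. At a diagonal joint, exactly two of the four sides are reversed, and they lie on the same line. So the reversed sides form disjoint \emph{reversed lines}, all in one family. The other lines are \emph{standard}.

The tip and notch of a hook are opposite vertices, and each is shared with another hook. So hooks form closed diagonals of the tiling. Such a diagonal meets every strip and every line. Thus \emph{if there is a hook, then every strip contains one, and no line is reversed}.

We identify a row with the interval of its underpass between the two passages of non-flat curves at its ends.

\begin{lemma}\label{lem:rows}
\begin{enumerate}[\upshape(a)]
\item A non-flat upper curve that crosses an underpass more than once is a rectangle. It crosses exactly twice, at directly opposite passages.
\item If two rows share a crossing, the higher one lies in the interior of the lower one.
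\item In an upper strip that crosses no reversed line, the interior of a row misses the curves at its ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (Q), and (b) from the nesting noted before Lemma \ref{lem:grid}.

For (c), take an innermost counterexample $\rho$ in the strip. It ends at a passage $e$ of a curve $\lambda$, which also crosses its interior at $e'$. By (a), $e$ and $e'$ lie on opposite sides of a rectangle, and these sides are standard. By (Q), the row $\rho'$ starting at $e'$ heads toward $e$. By (b), it ends before reaching $e$, on some other curve $\lambda'$.

The interval from $e'$ to $e$ has both ends on $\lambda$, so $\lambda'$ crosses it a second time. Then $\lambda'$ is a rectangle, and its side at the end of $\rho'$ is standard. By (Q), the second passage lies in the interior of $\rho'$. This contradicts the choice of $\rho$.
\end{proof}

When there are no hooks, each strip has a constant \emph{width}, the number of passages across it. Joining the rows of an upper strip through directly opposite passages of its rectangles gives essential simple closed curves on $T$, the \emph{upper leaves}. Columns give \emph{lower leaves}. Two upper leaves are \emph{stacked} if their successive rows cover the same crossings, with one leaf always above the other.

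\begin{lemma}\label{lem:stack}
Let $L,L'$ be stacked leaves. Then no saddle lies between them, and they cobound an annulus that cuts one side $W$ of $T$ into solid tori $W_1,W_2$. Each $W_i$ misses $K$ or meets it in a core. The curve $L$ is not a meridian of $W_i$, and if it is a longitude then $W_i$ meets $K$. In particular, $W\setminus K$ is Seifert fibered with fiber $L$.
\end{lemma}

\begin{proof}
Suppose first that no saddle lies between the leaves. Join corresponding rows vertically, and extend through the upper ball between the disks of corresponding rectangles. This gives an annulus whose interior misses $T\cup K$. It cuts $W$ into two pieces $W_i$, each bounded by a torus.

Push the annulus slightly into $W_i$. Then the saddles of $\bdy W_i$ are a proper subset of those of $T$, so $\bdy W_i$ is inessential by minimality. It contains the homotopically nontrivial curve $L$, and has the essential torus $T$ on its outer side. So $W_i$ is a solid torus that misses $K$ or meets it in a core. If $L$ were a meridian, $T$ would be compressible or $K$ would be composite. If $L$ were a longitude and $W_i$ missed $K$, then $T$ would be isotopic to the boundary of the other piece.

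In general, a row between the leaves covers the same crossings as they do, by Lemma \ref{lem:rows}(b). The rectangle at its end separates the rectangles of $L$ and $L'$. So it passes between them again where their next rows begin, and by Lemma \ref{lem:height}(ii) it does so at the directly opposite passage. Thus the whole leaf of this row is stacked between $L$ and $L'$. Three consecutive stacked leaves give annuli on both sides of $T$. The exterior of $K$ would then be Seifert fibered, contrary to assumption.
\end{proof}

\subsection{Short strips}
A strip is \emph{short} if it consists of one rectangle and one sheet.

\begin{prop}\label{prop:short}
If some strip is short, then $D$ is a planar satellite diagram with companion torus $T$.
\end{prop}

\begin{proof}
A short strip contains no hook, so there are none. All strips in its family are short. By (Q), the two strips of the other family have the same width $n$. So each leaf in a short strip consists of one row or column of length $n$, closed up through one rectangle.

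\smallskip
\emph{No saddle lies above the sheet of a short upper strip.} Let $\rho$ be a row of this sheet, with both ends on the rectangle $\lambda$. A higher row lies inside $\rho$, and the curves at its ends cross $\rho$ twice. So all rows of its leaf lie inside $\rho$. This leaf avoids $\lambda$, so it cannot belong to the other family. Hence it has one row of length $n$, and is stacked on the leaf $L$ of $\rho$.

Now $L$ bounds a disk in $S^3$ that is transverse to $T$ along $L$, so it has linking number zero with its parallel on $T$. On the boundary of a solid torus, such a curve is a meridian or a longitude. By Lemma \ref{lem:stack}, it is a longitude of both $W_1$ and $W_2$, and their cores are parallel components of $K$. This contradiction proves the claim. In the same way, no saddle lies below the sheet of a short lower strip.

\smallskip
A line between two short strips consists of an upper side, a lower side and two joints. It traces a closed curve $\gamma\subset S^2$ meeting $D$ in $2n$ points. By the claim, each passage of $\gamma$ is the farthest one from its crossing on its edge. Hence these curves $\gamma$ are simple and disjoint. Moreover, every arc of $T$ other than the two joints on $\gamma$ joins crossings on the same side of $\gamma$.

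These arcs still connect all the sheets, by going the other way around $T$. So one side $P_\gamma$ of $\gamma$ contains no crossing with a saddle. The disks $P_\gamma$ are therefore disjoint. The two halves of $\gamma$ are geodesics with the same endpoints in the tree of $A$--regions, and also in the tree of $B$--regions. So the tangle in $P_\gamma$ is transparent.

We have found $n$ parallel strands that run over a grid, through a tangle $P_\gamma$, under the next grid, through the next tangle, and so on cyclically. Each short strip is an annulus surrounding one stretch of these strands. So $T$ is the boundary of a regular neighborhood of the band that carries them. Finally $n\geq2$, because $T$ is essential and $K$ is prime.
\end{proof}

\begin{prop}\label{prop:exists}
Some strip is short.
\end{prop}

\begin{proof}
Suppose first that no line is reversed. Take a non-flat upper curve $\lambda$ that bounds a disk containing no other. By (P), some row starts from $\lambda$ into this disk. By Lemma \ref{lem:rows}(c) it stays there, so it ends on $\lambda$. By Lemma \ref{lem:rows}(a) its strip is short.

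Now suppose that some line is reversed and no strip is short. There are no hooks. Call the family containing the reversed lines \emph{longitudinal}, and the other family \emph{transverse}. We will find two parallel components.

\smallskip
\emph{Step 1: two standard lines.} By (P), the side of $T$ that faces upward changes from one sheet to the next exactly at plain joints. Following a transverse line, we see that the number of standard longitudinal lines is even. It is not zero. Indeed, at a diagonal joint the two adjacent passages of a transverse line cross different $A$--circles, while a closed walk in a tree must backtrack. So there are at least two standard longitudinal lines that are each adjacent to a reversed line.

Let $\ell$ be one of them, and let $S$ and $S_0$ be the adjacent strips, of widths $w\geq n$. If $w=n$, choose $S$ so that its other boundary line is reversed. We may assume that $S$ is an upper strip. Let $\ell'$ be the other boundary line of $S_0$, and $S'$ the strip beyond it.

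\smallskip
\emph{Step 2: stacked leaves.} Let $H_j$ be the successive sheets of $S_0$. The rows of $H_j$ run from a rectangle $\lambda_j$ of $S$ to a rectangle $\lambda'_j$ of $S'$. Let $M_j$ be the side of $\lambda_j$ into which they start. By (Q) and the choice of $S$, they do not meet $\lambda_j$ again. So $\lambda'_j\subset M_j$.

The rows of $S$ from $\lambda_j$ to $\lambda_{j+1}$ start outside $M_j$ and end outside $M_{j+1}$, by (P). By Lemma \ref{lem:rows}(c), the disks $M_j$ and $M_{j+1}$ are disjoint. So the row $\rho'$ of $S'$ next to $\ell'$, which runs from $\lambda_j'$ to $\lambda'_{j+1}$, leaves $M_j$ at some passage $e$ of $\lambda_j$. We now locate $e$.

Let $\mu$ be the rectangle of $S_0$ between $H_j$ and $H_{j+1}$. It shares a joint on $\ell$ with $\lambda_j$. Choose the direction of numbering so that this joint is $BB$, and put it at the origin. We may take coordinates $(u,t)$, with $f=t+u$ and $g=t-u$, in which $\lambda_j$ and $\mu$ bound
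\[ [0,w]\times[0,p]\qquad\text{and}\qquad [0,n]\times[0,p'] \]
and have their sides on $\ell$ at $u=0$. This is consistent with Lemma \ref{lem:height}(ii), because the two curves cross different $B$--circles at each end of the joint. The side $u=n$ of $\mu$ runs along $\rho'$, so $e$ has an end at some point $(n,t)$.

Thus $e$ lies on a transverse side of $\lambda_j$, or else $w=n$ and it lies on the reversed side $u=w$. In either case its crossing $z$ is outside $M_j$. So $z$ is the next crossing along $\rho'$. The passage of $\mu$ at $z$ starts from the same corner as $e$. If this is a $B$--corner they cross the same $A$--circle, and if it is an $A$--corner they cross the same $B$--circle. Their other circles differ.

Suppose $t>0$. Then the edge of $e$ joins two crossings of $\rho'$. The curve $\mu$ crosses its $A$--circle at one of them and its $B$--circle at the other. Hence $e$ is parallel to the $u$--axis, and lies on the side $t=p$. The segment of $z$ lies beyond the circle shared with $\mu$ at $z$, so the normal of $e$ points toward increasing $t$. This is impossible, since transverse sides are standard. So $t=0$.

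Suppose $e$ lies on the side $u=w$. Then $e$ and the passage of $\mu$ both leave a $B$--turn toward the origin, across the same $B$--circle. So $e$ has an $A$--end at the $B$--turn and its side is standard, a contradiction. Hence $e$ lies on the side $t=0$. Its other end is at $(n+1,0)$ if $\ell'$ is reversed, and at $(n-1,0)$ if $\ell'$ is standard.

The row of $S$ starting at $e$ lies inside $\rho'$ and has the same length $p'$. This holds for every $j$. So a leaf $L$ of $S$ is stacked above the leaf $L'$ of $\rho'$, and by Lemma \ref{lem:stack} no saddle lies between them. If $\ell'$ were standard, the same side of $T$ would face upward along both leaves, which is impossible for consecutive saddles of a stack. So $\ell'$ is reversed, $w>n$, and $L$ is the $(n+1)$st leaf of $S$, counted from $\ell$.

\smallskip
\emph{Step 3: a component parallel to $\ell$.} Let $W_\ell$ be the solid torus of Lemma \ref{lem:stack} whose boundary contains $\ell$. Take a column of the sheet $G$ of $S$ next to $\mu$, with crossings $z_1,\dots,z_w$ counted from $\ell$. The curve $\mu$ crosses the overstrand just before $z_1$ and just before $z_{n+1}$. Let $I$ be the interval between these passages.

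We claim that no saddle lies below $G$ at $z_1,\dots,z_n$. By Lemma \ref{lem:rows}(b), and since $L$ and $L'$ are consecutive at $z_{n+1}$, the column of such a saddle would lie in $I$. The curves at its ends would cross $I$ a second time. They would do so again at saddles below $G$, since all other passages in $I$ lie on flat curves. So all columns of its lower leaf would lie in $I$.

This leaf cannot be transverse, for it would then contain a column of length $w>n$. If it is longitudinal, take one of its rectangles whose two passages in $I$ are innermost. By Lemma \ref{lem:rows}(c), a column joins these two passages, so the strip is short. This proves the claim.

Consider the loop that follows the column to $z_{n+1}$, descends to $L'$, and returns through the disk of $\mu$. By the claim, it bounds a disk in $W_\ell$ that meets $K$ in $n$ points. It crosses $\ell$ once. So $\ell$ is a longitude of $W_\ell$, and the core of $W_\ell$ is a component $J_\ell$ of $K$.

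\smallskip
\emph{Step 4: conclusion.} Apply Steps 2 and 3 to a second line $k$ from Step 1. The solid tori $W_\ell$ and $W_k$ lie on the same side $W$ of $T$, since otherwise the exterior of $K$ would be Seifert fibered.

Suppose $J_\ell=J_k$. The saddle of $G$ at $z_1$ is joined to this component by a piece of crossing arc that misses $T$ and both annuli. So it lies in the interior of $T\cap W_k$. But this saddle lies along $\ell$, whereas by Step 2 the saddles in the interior of $T\cap W_k$ lie along no standard longitudinal line except $k$. Hence $J_\ell\neq J_k$.

Both components are parallel in $W$ to a fiber on $T$, so they are regular fibers of $W$. Thus they are parallel, contrary to assumption.
\end{proof}

\section{Seifert fibered link complements}\label{sec:seifert}

\begin{theorem}\label{thm:seifert}
If $D$ is as in Theorem \ref{thm:main}, the exterior of $K$ is not Seifert fibered.
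\end{theorem}

\begin{proof}
Suppose that it is. Since $D$ has no nugatory crossing, $\GA$ has no bridge. If $\chi(S_A)=0$, then $\GA$ is a cycle and $D$ is a standard $(2,q)$ diagram. So $\chi(S_A)<0$. By (K1), the frontier of a neighborhood of $S_A$ is essential, hence isotopic to a horizontal surface \cite[Proposition 1.11]{Hat}. Thus the complement of $S_A$ is an $I$--bundle.

By (K2), $S_A$ is a fiber surface, and every edge of $\GA$ lies on a $2$--edge loop. So $D$ is adequate. The same argument now shows that $S_B$ is a fiber surface with $\chi(S_B)<0$.

Orient $K$ first as $\bdy S_A$ and then as $\bdy S_B$. Every crossing has one sign for the first orientation and the opposite sign for the second. So every crossing involves one component on which the orientations agree and one on which they differ.

By Lemma \ref{lem:prime} and (K4), the components are fibers of a Seifert fibration of $S^3$, and any two such fibers have nonzero linking number. Hence $K$ has exactly two components. Neither crosses itself, so both are unknotted, and $K$ is a $(2,2q)$ torus link. With one of our two orientations it bounds an annulus. This is a contradiction, because a fiber surface maximizes the Euler characteristic.
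\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (1) the exterior contains an essential torus, and in case (2) an essential annulus. So $K$ is not hyperbolic.

Conversely, suppose that $K$ is not hyperbolic and (2) fails. By (K4) and Theorem \ref{thm:seifert}, there is an essential torus. By Lemmas \ref{lem:prime} and \ref{lem:normal} we may make it normal. By Lemma \ref{lem:loops} and loop-adequacy, it forms an admissible pair with $D$. Applying Propositions \ref{prop:exists} and \ref{prop:short} to a minimal pair gives (1).

Now let $D$ be adequate. The companion torus of a trivial planar satellite diagram is inessential. So suppose that slides turn $D$ into a nontrivial planar satellite diagram $D'$, built from $E$ and $J$ with $n$ strands. By (K3), $D'$ has the least possible number of crossings. Let its tangles have $p$ crossings in total, and let $\omega$ be the writhe of $J$. Since $K$ is non-split, the companion torus could be inessential only in the following ways.
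\begin{itemize}
\item It compresses on the inside. Then $K$ has a diagram with $p$ crossings.
\item It is boundary parallel on the inside. Then $E$ is a diagram of $K$.
\item It compresses on the outside. Then $E$ depicts the unknot, and $K$ has a diagram with $p+|\omega|n(n-1)$ crossings.
\item It is boundary parallel on the outside. Then $E$ depicts the Hopf link, and $K$ has a diagram with $p+|\omega|n(n-1)+2n$ crossings.
\end{itemize}
Each self-crossing of $J$ contributes $n^2$ crossings to $D'$, and each other crossing on $J$ contributes $n$. As $D'$ is nontrivial, every case gives a diagram with fewer crossings than $D'$. So the torus is essential.
\end{proof}

Corollary \ref{cor:knots} follows at once.

\begin{proof}[Proof of Corollary \ref{cor:test}]
Slides were used only in Lemmas \ref{lem:ladder} and \ref{lem:grid}. A ladder, or a flat curve with a crossing on its far side, would divide $D$ into two transparent tangles that each contain a crossing. So the conclusions of both lemmas already hold in $D$, and we may run Section \ref{sec:tori} with the diagram fixed. Suppose $K$ is not hyperbolic and has no parallel components. Then $D$ is a planar satellite diagram. Both sides of each curve $\gamma$ are transparent, so the disks $P_\gamma$ contain no crossings. The $n\geq2$ strands are then parallel components, a contradiction.
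\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sat}]
An adequate diagram of a prime knot is prime, since by (K3) each of its summands would be knotted. The proof of Theorem \ref{thm:main} turns it into an adequate planar satellite diagram. Replacing the transparent tangles by parallel strands does not change which state circles meet at the remaining crossings. So the planar cable of $E$ is adequate. A $1$--edge loop in a state graph of $E$ would give one for the cable, so $E$ is adequate. The formula now follows from (K3), and $p>0$ because $K$ is a knot.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} C.~C. Adams, \emph{Toroidally alternating knots and links}, Topology \textbf{33} (1994), 353--369.

\bibitem{BM} G.~Burde and K.~Murasugi, \emph{Links and Seifert fiber spaces}, Duke Math. J. \textbf{37} (1970), 89--93.

\bibitem{Guts} D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Guts of surfaces and the colored Jones polynomial}, Lecture Notes in Math., vol. 2069, Springer, 2013.

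\bibitem{FKP} D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Hyperbolic semi-adequate links}, Comm. Anal. Geom. \textbf{23} (2015), 993--1030; arXiv:1311.3008.

\bibitem{Hat} A.~Hatcher, \emph{Notes on basic $3$--manifold topology}.

\bibitem{HP} J.~A. Howie and J.~S. Purcell, \emph{Geometry of alternating links on surfaces}, arXiv:1712.01373.

\bibitem{Lac} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. (3) \textbf{88} (2004), 204--224.

\bibitem{LMP} N.~Lazarovich, Y.~Moriah, and T.~Pinsky, \emph{Highly twisted diagrams}, arXiv:2205.00703.

\bibitem{LT} W.~B.~R. Lickorish and M.~B. Thistlethwaite, \emph{Some links with nontrivial polynomials and their crossing-numbers}, Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem{Men} W.~W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

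\bibitem{Oz} M.~Ozawa, \emph{Essential state surfaces for knots and links}, J. Aust. Math. Soc. \textbf{91} (2011), 391--404.

\bibitem{RT} H.~Riley and S.~Taylor, \emph{Raccoon diagrams for knots and links}, arXiv:2612.02181.

\bibitem{Thi} M.~B. Thistlethwaite, \emph{On the Kauffman polynomial of an adequate link}, Invent. Math. \textbf{93} (1988), 285--296.

\bibitem{Thu} W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\end{thebibliography}
\end{document}
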